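# A Brownian motion on Wasserstein space in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every closed Riemannian manifold M we construct a reversible Feller diffusion on the space of all probability measures on M. Its square field is the squared Wasserstein gradient, and its invariant measure has full support and is carried by smooth positive densities. It has a jointly continuous, strictly positive heat kernel, and 4t log p_t(μ,ν) → −W₂(μ,ν)² uniformly in μ and ν. We also give an explicit Gaussian measure for which the Ornstein–Uhlenbeck process of Ren, Wang and Wittmann satisfies the integrated form of this formula.

## 1. Introduction

Let M be a closed connected Riemannian manifold of dimension d ≥ 1 and diameter D, with normalized volume measure. Let 𝒫 be the compact space of probability measures on M, with the quadratic Wasserstein distance W. Let 𝒮 ⊂ 𝒫 be the set of smooth strictly positive densities.

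A *cylinder function* is u(μ) = F(μ(φ₁),…,μ(φ_k)), with F and the φ_i smooth. Put

$$u'(\mu)=\sum_i\partial_iF\,\varphi_i,\qquad \Gamma(u)(\mu)=\int_M|\nabla u'(\mu)|^2\,d\mu .$$

Ren, Wang and Wittmann [RWW] describe as a long-standing problem the construction of a diffusion on Wasserstein space that plays the role of Brownian motion. The candidates are the processes associated with forms ∫Γ(u) dm. Having this square field does not ensure that the process sees the Wasserstein geometry: it may be reducible, or have a larger intrinsic distance. On a manifold, the link between Brownian motion and geometry is Varadhan's formula for the heat kernel. We establish that link on 𝒫.

### Previous results

In dimension one, von Renesse and Sturm [vRS] constructed a diffusion with intrinsic distance W. Konarovskyi and von Renesse [KvR1, KvR2] proved Varadhan formulas for sets, for two particle models. Delarue and Hammersley [DH] obtained a strong Feller process, using coloured noise and hence a different square field.

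In dimension d ≥ 2, the comparison with W has been one-sided.

- Dello Schiavo [DS1, DS2] constructed diffusions on atomic measures that satisfy the integrated Varadhan upper bound. The lower bound fails whenever the masses are random [DS2].
- Sturm [St2] constructed a relaxed form for the entropic measure, with intrinsic distance at least W, and showed that it is nonzero on spheres and tori.
- Ren and Wang [RW] and [RWW] constructed Ornstein–Uhlenbeck processes with a log-Sobolev inequality and a heat kernel in L². Grothaus and Wittmann [GW] identify the generator of a variant with a modified square field.

To my knowledge, no fully supported measure with the two-sided integrated Varadhan formula was known for d ≥ 2. I also know of no continuous heat kernel on 𝒫 satisfying the pointwise formula, in any dimension.

### New results

**Theorem A.** There is a Borel probability measure m on 𝒫, with full support and m(𝒮) = 1, such that the following hold.

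1. The form 𝓔(u) = ∫Γ(u) dm on cylinder functions is closable in L²(m). Its closure is a regular, strongly local Dirichlet form.
2. Its semigroup has a kernel p_t(μ,ν) that is continuous and strictly positive on (0,∞)×𝒫×𝒫. This kernel is the transition density of a Feller process (μ_t) with continuous paths, starting from any point of 𝒫.
3. Varadhan's formula holds uniformly:
$$\lim_{t\downarrow0}\ \sup_{\mu,\nu\in\mathcal P}\big|\,4t\log p_t(\mu,\nu)+W(\mu,\nu)^2\big|=0 .$$

Such measures m are weakly dense among all probability measures on 𝒫.

**Corollary B.** For such an m:

1. The process is strong Feller and uniformly exponentially ergodic, and 𝓔 satisfies a log-Sobolev inequality. For every initial measure and each t > 0, almost surely μ_t ∈ 𝒮.
2. 𝓔 is the Cheeger energy of (𝒫,W,m). A function lies in its domain with Γ(u) ≤ 1 if and only if it has a 1-Lipschitz version. In particular, the intrinsic distance is W.
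3. (Schilder's theorem.) For every initial measure μ, the paths (μ_{εs})_{s∈[0,1]} satisfy a large deviation principle in C([0,1];𝒫) with speed 1/ε. The rate is the Benamou–Brenier action ¼∫₀¹|γ̇_s|² ds for absolutely continuous curves starting at μ, and +∞ otherwise.

The next result is in the noncompact setting of [RWW]. Let H be ℝ^d or a separable Hilbert space, and let μ₀ ∈ 𝒫₂(H) be nonatomic. Put Ψ(φ) = μ₀∘φ⁻¹ for φ ∈ L²(μ₀;H). A nondegenerate Gaussian measure G on L²(μ₀;H) gives N_G = G∘Ψ⁻¹ and the Ornstein–Uhlenbeck form ∫Γ(u) dN_G, with semigroup T_t.

**Theorem C.** For the explicit G of Section 7 and all nonempty open A, B ⊂ 𝒫₂(H),
$$\lim_{t\downarrow0}4t\log\int_A T_t1_B\,dN_G=-W(A,B)^2 .$$

The measure in Theorem A is obtained as a limit and is not unique. I do not claim that it is quasi-invariant under diffeomorphisms or that it satisfies a curvature bound.

**Method.** We exhaust 𝒫 by finite-dimensional sets of densities that are convex for the linear structure. We enlarge them in two ways: by adding thin new directions, and by adding territory under a steep potential. For both operations we prove Varadhan's formula, up to a small error, on a time interval independent of the thinness or steepness. Continuity of the limit kernel comes from the linear convexity of W², which makes nearest-point projections almost single-valued. The separation of scales is inspired by work of Bendikov and Saloff-Coste on infinite products [BS].

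## 2. Finite-dimensional models

Let e₁, e₂, … be the nonconstant orthonormal Laplace eigenfunctions of M. Put E_N = span(e₁,…,e_N) and A_N = 1+E_N, with N ≥ 2. Write Π_N for the spectral projection onto span(1,E_N), and ‖·‖ for the L² norm.

For ρ ∈ 𝒮 and smooth h of mean zero, Otto's norm is

$$|h|_\rho^2=\sup_{\varphi}\Big\{2\int\varphi h-\int|\nabla\varphi|^2\rho\Big\}.$$

The supremum is attained when −div(ρ∇φ) = h. This expression is **jointly convex** in (ρ,h). It defines a smooth Riemannian metric g on A_N∩𝒮, and gradients and normals on A_N∩𝒮 refer to g.

A compact convex set X ⊂ A_N∩𝒮 has a length distance d_X, and d_X ≥ W by the Benamou–Brenier formula. Call X a *body* if it has nonempty interior in A_N and smooth boundary. Define

$$\operatorname{def}(X)=\max\Big\{\max_{\mu\in\mathcal P}W(\mu,X),\ \max_{X\times X}(d_X-W)\Big\}>0 .$$

If X ⊂ X′ and every point of X′ is within d_{X′}-distance a of X, then

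$$\operatorname{def}(X')\le \operatorname{def}(X)+4a. \tag{1}$$

**Lemma 1.** There are bodies Z_N ⊃ K_N := {ρ ∈ A_N : ρ ≥ 1/N} with def(Z_N) → 0.

*Proof.* By (1) and smooth approximation of convex sets, it suffices to show def(K_N) → 0. The heat semigroup H_s of M preserves K_N. For ρ = H_sμ and s ≤ 1, the integrated Li–Yau inequality gives |Δρ|²_ρ = ∫|∇ρ|²/ρ ≤ C/s. So the heat path from μ to H_sμ has length at most C√s.

Fix s. Given x, y ∈ K_N, let (ν_r)_{r∈[0,1]} be a W-geodesic joining them, and put ρ_r = H_sν_r. A lower Ricci bound on M makes H_s an e^{Cs}-Lipschitz map for W. Hence |ρ̇_r|_{ρ_r} ≤ e^{Cs}W(x,y) for almost every r.

Moreover ρ_r ≥ c(s) > 0, and r ↦ ρ_r is bounded and Lipschitz in each C^k(M), with constants depending only on s and k. For large N, the curve Π_Nρ_r therefore lies in K_N. It joins H_sx to H_sy and has length at most e^{Cs}W(x,y)+o(1), uniformly in x and y.

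Likewise Π_NH_sμ ∈ K_N and W(μ,Π_NH_sμ) ≤ C√s+o(1), uniformly in μ. Let N → ∞ and then s → 0. ∎

In particular θ_N := sup_μ W(μ, A_N∩𝒮) tends to 0. It is positive, because A_N∩𝒮 is bounded in L^∞.

**Lemma 2.** Let Y ⊂ A_N be a strictly convex body. There is κ > 0 such that, for every μ ∈ 𝒫, the set {y ∈ Y : W(μ,y) ≤ W(μ,Y)+κ} has W-diameter at most 3θ_N.

*Proof.* The function W(μ,·)² is convex. If it has two distinct minimizers on Y, their midpoint is an interior minimizer, and so it minimizes over all of A_N∩𝒮. Then W(μ,Y) ≤ θ_N. Thus any two minimizers are within 2θ_N of each other. Compactness of 𝒫×Y×Y gives κ. ∎

A *model* is a body X with a probability measure m = e^{−U}dx, where U is Lipschitz. Its form is ∫|∇v|² dm on H¹(X). The associated reflecting diffusion has a continuous positive kernel p_t with respect to m. For α > 0 and f ∈ C(𝒫), put

$$J_\alpha(f)=\int_0^\infty e^{-\alpha t}\langle f,P_tf\rangle_m\,dt=\sup_{v\in H^1(X)}\int(2fv-\alpha v^2-|\nabla v|^2)\,dm. \tag{2}$$

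For a cylinder function u and ρ ∈ 𝒮, let

$$\Gamma_N(u)(\rho)=\sup_{h\in E_N}\Big\{2\int u'(\rho)h-|h|^2_\rho\Big\}.$$

This is continuous for the C^∞ topology on 𝒮 and increases to Γ(u)(ρ) as N → ∞. On a body in A_N it equals |∇u|².

**Lemma 3.** In any model, J_α(f) = sup ∫(2fu − αu² − Γ(u)) dm, where the supremum is over cylinder functions u. Consequently J_α(f) is lower semicontinuous under weak convergence of the measures of models.

*Proof.* The inequality ≥ follows from Γ_N ≤ Γ. Conversely, let v be smooth on X. For ρ ∈ X, let φ_ρ be the mean-zero solution of −div(ρ∇φ_ρ) = ∇v(ρ), and put c_j(ρ) = ∫φ_ρe_j. Then c_j = ∂_jv for j ≤ N.

Extend v and the c_j smoothly to A_N, and set

$$u(\mu)=v(\Pi_N\mu)+\sum_{N<j\le N'}c_j(\Pi_N\mu)\,\mu(e_j).$$

On X we have u = v and u′(ρ) = Π_{N′}φ_ρ. So Γ(u) → |∇v|² uniformly on X as N′ → ∞. ∎

### Three standard facts

**(H)** Consider models in a fixed compact convex subset of A_N∩𝒮, with a common bound on the oscillation of U. By convexity they satisfy volume doubling and the Poincaré inequality with common constants. By the Grigor'yan–Saloff-Coste theory in the form of [St1], for η > 0 and t ≤ 1,

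$$C^{-1}e^{-C\|x-y\|^2/t}\le p_t(x,y)\le C_\eta t^{-N/2}e^{-d_X(x,y)^2/((4+\eta)t)} .$$

The kernels are also uniformly Hölder continuous on compact subintervals of (0,∞).

These estimates have local versions. Interior Hölder estimates for bounded solutions depend only on the local coefficients. If the oscillation of U is bounded only on balls of radius r, then p_t(x,x) ≤ C/m(B(x, r∧√t)).

**(DG)** (Davies–Gaffney.) For a strongly local form, suppose that u has square field at most 1, that f is supported in {u ≤ a}, and that f′ is supported in {u ≥ b}, with a < b. Then ⟨f,P_tf′⟩ ≤ e^{−(b−a)²/4t}‖f‖₂‖f′‖₂.

**(N)** (Norris [No].) The Dirichlet heat kernel on the interior of a model Y satisfies 4t log p_t^{Dir} → −d_Y², uniformly on compact sets.

### Refinements

A *refinement* of a model (Y,m) is a sequence of models (X_i,m_i), all in one compact subset of some A_N∩𝒮, together with maps r_i: X_i → Y, such that:

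- **(R1)** m_i → m weakly.
- **(R2)** J^i_α(f) → J_α(f) for all α > 0 and f ∈ C(𝒫).
- **(R3)** sup_{x,y∈X_i} |log p^i_t(x,y) − log p_t(r_ix,r_iy)| → 0, locally uniformly in t > 0.

It has *accuracy δ* if there is τ > 0, **independent of i**, such that for all large i

$$|4t\log p^i_t(x,y)+W(x,y)^2|\le\delta\qquad(0<t\le\tau,\ x,y\in X_i).$$

In Sections 3 and 4, c depends only on D. Constants C may depend on the given model and on other fixed choices. They never depend on t, on the points, or on the refinement parameter.

## 3. Adding thin directions

**Proposition 4.** Let (Y,m) be a model in A_N with 3 def(Y) ≤ ε ≤ 1/10, and let N′ > N. There is a refinement (Y_σ,m_σ,r_σ), σ ↓ 0, of accuracy c√ε. The Y_σ are strictly convex bodies in A_{N′} containing Y, and sup_x d_{Y_σ}(x,r_σx) → 0.

*Proof.* Write points of A_{N′} as y+z, with y ∈ A_N and z ⊥ E_N. Write Y = {F ≤ 0} with F smooth and convex, and put

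$$Y_\sigma=\big\{y+z:\ \sigma^{-2}\|z\|^2+\sigma\big(e^{F(y)/\sigma}+\|y\|^2\big)\le1\big\}.$$

For small σ these are strictly convex bodies that contain Y and converge to it. The fibre over y ∈ Y is a ball of radius σR_σ(y), where R_σ → 1 uniformly on Y and dR_σ is bounded on Y.

Let r_σ be the Euclidean nearest-point map onto Y, and let m_σ be proportional to e^{−U∘r_σ}dx. The cylinder Y×{‖z‖ ≤ σ min R_σ} has m_σ-measure 1−o(1). On it, m_σ is a multiple of the product of m and the uniform measure. This gives (R1).

*Proof of (R2).* On each slice Y+z of the cylinder, the induced metric is within a factor 1+o(1) of that of Y. So, for any v, the integral in (2) over a slice is at most (1+o(1))J_α(f). Off the cylinder the integrand is at most f²/α. Hence limsup J^σ_α(f) ≤ J_α(f), and Lemma 3 gives (R2).

*Proof of (R3).* By (H), every sequence σ → 0 has a subsequence along which p^σ_t(x,x′) − q_t(r_σx,r_σx′) → 0, for some continuous symmetric kernel q on Y. The convergence is uniform in x, x′ and locally uniform in t. By (R2), the functions t ↦ ∬q_t f⊗f dm dm and t ↦ ⟨f,P_tf⟩_m have the same Laplace transform. Hence q = p. Since p > 0, (R3) follows.

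*Accuracy.* The upper bound follows from (H) and d_{Y_σ} ≥ W. For the lower bound we use Nash's logarithmic argument with a moving weight.

Fix a small η > 0. Shrink Y slightly towards an interior point, obtaining K ⊂ int Y, so that points move by at most η and lengths grow by a factor at most 1+η. Given x, x′ ∈ Y_σ, join the shrunken images of r_σx and r_σx′ by a shortest constant-speed path γ: [εt,(1−ε)t] → K. For small σ its length ℓ is at most (1+η)(W(x,x′)+ε).

Take χ ∈ C_c^∞(E_N) with ∫χ² = 1, supported in a ball about 0 of radius at most η. Choose this ball so small that its translates by points of K lie in int Y, and lengths of vectors vary on each translate by a factor at most 1+η.

Let ν_s be the law of y+z, where y has density χ²(y−γ_s) and z is uniform in the fibre over y. Its density π_s with respect to m_σ depends only on y, and

$$\pi_s\le C,\qquad \int|\nabla\log\pi_s|^2\,d\nu_s\le C .$$

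The measures ν_s are transported by the field v_s = γ̇_s + (d log R_σ(y)·γ̇_s)z. For small σ we have |v_s| ≤ (1+2η)|γ̇_s| on the support of ν_s.

Put w_s = log p^σ_s(x,·). Testing the heat equation with π_s/p^σ_s(x,·) gives

$$\frac d{ds}\int w_s\,d\nu_s=\int\big(|\nabla w_s|^2+\langle\nabla w_s,v_s-\nabla\log\pi_s\rangle\big)d\nu_s\ge-\frac14\int|v_s-\nabla\log\pi_s|^2d\nu_s .$$

By (H), for small σ we have p^σ_{εt}(x,·) ≥ C⁻¹exp(−C₀η²/(εt)) on the support of ν_{εt}, with C₀ independent of η. The same holds for x′ and ν_{(1−ε)t}. The semigroup law, the bound on π and Jensen's inequality now give

$$\log p_t^\sigma(x,x')\ge-\frac{(1+2\eta)^2\ell^2}{4(1-2\varepsilon)t}-\frac{2C_0\eta^2}{\varepsilon t}-C .$$

Choose first η and then τ small. This gives 4t log p_t^σ ≥ −W² − cε for t ≤ τ and all small σ. ∎

## 4. Adding territory under a steep potential

**Proposition 5.** Let (Y,m) be a model in A_N, and let Z ⊂ A_N be a body with Y ⊂ int Z. Suppose that 3 def(Y) ≤ ε, 3 def(Z) ≤ ε and ε ≤ 1/10. There is a refinement (Z,m_λ,r), λ → ∞, of accuracy c√ε, with

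$$W(x,rx)\le W(x,Y)+2\operatorname{def}(Z)\qquad(x\in Z). \tag{3}$$

*Proof.*

**Step 1: the potential.** Let V₀ = d_Z(·,Y). Then V₀ ≤ W(·,Y)+def(Z) ≤ 2ε/3. The function V₀² is convex, since it is the minimum of a jointly convex action over paths in Z that end in Y.

We claim that V₀ is C¹ on Z∖Y up to ∂Z, with |∇V₀| = 1 and outward normal derivative ∂_nV₀ ≥ 0.

Fix x ∈ Z∖Y and a unit-speed shortest path γ from x to Y. Let w be a limit point of (γ_s−x)/s as s ↓ 0, so that |w| ≤ 1. Let ω be any limit of dV₀(x_k), along interior points of differentiability x_k → x. Then |ω| ≤ 1, and convexity gives

$$(V_0(x)-s)^2=V_0(\gamma_s)^2\ge V_0(x)^2+2V_0(x)\,\omega(\gamma_s-x).$$

Thus ω(w) ≤ −1, which forces |w| = 1 and ω = −g(w,·). So the limit ω is unique, and dV₀ extends continuously. At ∂Z the vector w does not point outwards. This proves the claim.

Near ∂Y, the signed distance to ∂Y is smooth. Cut it off inside Y, glue it to a smooth C¹-approximation of V₀ outside, and add a small function with positive normal derivative on ∂Z. For any η ∈ (0,1/10] this gives V ∈ C^∞(Z) and h₀ > 0 such that:

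- {V ≤ 0} = Y and {V < 0} = int Y;
- |V| ≤ ε and V ≤ V₀+η;
- |∇V| ≤ 2 on Z, and |∇V| ≥ 1−η on {V ≥ −2h₀};
- ∂_nV > 0 on ∂Z.

The flow of −∇V preserves Z. Let r(x) be the first point of Y on the flow line from x. The line has length at most V(x)⁺/(1−η) up to that point, so (3) holds if η is small. Every flow line reaches {V ≤ −2h₀} within time 3ε and length 3ε.

Extend U to a Lipschitz function on Z, and let m_λ be proportional to e^{−U−λV⁺}dx. The reflecting diffusion ξ of this model has generator

$$L_\lambda=L_0-\lambda1_{\{V>0\}}\nabla V\cdot\nabla,$$

where L₀ is the Laplacian of g plus a bounded drift.

Clearly m_λ → m in total variation, which gives (R1). Restricting v to Y in (2), and bounding the integrand by f²/α off Y, gives limsup J^λ_α ≤ J_α. With Lemma 3 this proves (R2).

**Step 2: displacement.** Fix ζ > 0. Using a function of the distance to ∂Z supported in a thin collar, choose a smooth χ with

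$$0\le\chi\le\zeta,\qquad|\nabla\chi|\le2,\qquad\partial_n\chi=2,\qquad\langle\nabla\chi,\nabla V\rangle\ge0 .$$

For x ∈ Z choose a smooth φ with |φ − W(x,·)| ≤ ζ and |∇φ| ≤ 2. Finitely many such φ suffice for all x.

The function Φ = φ+χ+5V satisfies ∂_nΦ ≥ 0 and |∇Φ| ≤ 14. It also satisfies ⟨∇Φ,∇V⟩ ≥ 0 on {V > 0}, so L_λΦ ≤ C_ζ for all λ. For ξ₀ = x, Itô's formula gives

$$W(x,\xi_t)\le3\zeta+5\big(V(x)-V(\xi_t)\big)+C_\zeta t+\mathsf M_t, \tag{4}$$

where 𝖬 is a martingale with ⟨𝖬⟩_t ≤ 392t. Taking ζ = ε, we get for small t and all R > 0

$$\mathbb P_x\big(W(x,\xi_t)\ge14\varepsilon+R\big)\le e^{-R^2/(784t)}. \tag{5}$$

**Step 3: entering Y.** Consider a reflecting diffusion with generator L₀ − A∇V·∇, where A is a bounded measurable function with A ≥ a > 0. On the clock ∫A(ξ_s)ds its generator is A⁻¹L₀ − ∇V·∇.

Itô's formula for χ bounds its expected boundary local time, up to clock time T, by ζ+C_ζT/a. Since ζ is arbitrary, the reflection term vanishes as a → ∞. So do the noise and the drift coming from A⁻¹L₀. By Gronwall's inequality, the time-changed process converges in probability to the flow of −∇V on bounded time intervals. The convergence is uniform in the starting point and in A. We use this twice.

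(a) Take A ≡ λ. The flow crosses ∂Y transversally. So, as λ → ∞, the entrance time of ξ into Y tends to 0 and the entrance point tends to r(x), in probability and uniformly in x.

(b) Let T_h be the entrance time into {V ≤ −h}. For all small s, uniformly in λ and x,

$$\mathbb P_x\big(T_{h_0}\le s,\ W(x,\xi_{T_{h_0}})\le4\varepsilon\big)\ge\tfrac14e^{-32\varepsilon^2/s}. \tag{6}$$

To see this, add the drift −a∇V with a = 4ε/s, and call the new law ℚ. Taking A = a+λ1_{V>0} shows that the event E in (6) has ℚ(E) ≥ 1/2. By Girsanov's theorem, the relative entropy of ℚ with respect to ℙ_x on [0,s] is at most a²s = 16ε²/s. It is also at least ℚ(E) log(1/ℙ_x(E)) − log 2. This proves (6).

**Step 4: the on-diagonal bound.** We show that, for all large λ and all t ≤ 1,

$$\sup p^\lambda_t\le Ct^{-N}e^{260\varepsilon^2/t}. \tag{7}$$

Write 𝓔_λ for the form. For large λ we have L_λV ≤ −λ/2 on Z∖Y. Multiply by u² and integrate by parts, using ∂_nV > 0:

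$$\frac\lambda2\int_{Z\setminus Y}u^2dm_\lambda\le4\Big(\int_{Z\setminus Y}u^2dm_\lambda\Big)^{1/2}\mathcal E_\lambda(u)^{1/2}+C\int_{\partial Y}u^2 .$$

The trace inequality on Y reads ∫_{∂Y}u² ≤ C(‖u‖_{L²(Y)}‖∇u‖_{L²(Y)} + ‖u‖²_{L²(Y)}). Together with Young's inequality it gives

$$\int u^2dm_\lambda\le65\lambda^{-2}\mathcal E_\lambda(u)+C\int_Yu^2dm_\lambda .$$

Nash's inequality on the fixed model Y then yields

$$\|u\|_2^2\le s\,\mathcal E_\lambda(u)+C_1s^{-N/2}\|u\|_1^2\qquad(s_\lambda:=130\lambda^{-2}\le s\le1).$$

Put k(t) = ‖p^λ_t(x,·)‖₂² = p^λ_{2t}(x,x). This function is nonincreasing, and

$$k'\le-\frac2s\big(k-C_1s^{-N/2}\big)\qquad(s_\lambda\le s\le1). \tag{8}$$

The local form of (H), at scale 1/λ, gives

$$k(t)\le Ce^{\lambda\varepsilon}\max(\lambda,t^{-1/2})^N. \tag{9}$$

Let T = 65ε/λ. Start from (9) at time λ⁻² and use (8) with s = s_λ. This gives k(T) ≤ Cλ^N. After enlarging C₁, we have k(T) ≤ 2C₁s_λ^{−N/2}.

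For t ≥ T, as long as k ≥ 2C₁, we may take s = (2C₁/k)^{2/N} in (8). This gives k′ ≤ −C⁻¹k^{1+2/N}. Hence k(t) ≤ Ct^{−N/2} for 2T ≤ t ≤ 1.

For t ≤ 2T we have λ ≤ 130ε/t, so (9) gives k(t) ≤ Ct^{−N}e^{130ε²/t}. The two cases prove (7).

**Step 5: accuracy.** Put s = εt, R = 14ε+28D√ε and B = sup p^λ_s. By (7), B ≤ Ct^{−N}e^{260ε/t}.

The function p^λ_s(x,·) has squared L² norm at most B. By (5), its part outside the W-ball of radius R about x has squared norm at most Be^{−D²/t}. Write

$$p_t^\lambda(x,y)=\langle p^\lambda_s(x,\cdot),P^\lambda_{t-2s}\,p^\lambda_s(y,\cdot)\rangle$$

and apply (DG) to the two inner parts. We obtain

$$p^\lambda_t(x,y)\le3B\exp\big(-(W(x,y)-2R)_+^2/4t\big).$$

For the lower bound, use the strong Markov property and (6) at x, and then, by symmetry, at y:

$$p^\lambda_t(x,y)\ge\tfrac1{16}e^{-64\varepsilon/t}\inf p^\lambda_{t'}(x',y').$$

The infimum is over t′ ∈ [(1−2ε)t, t] and over x′, y′ ∈ {V ≤ −h₀} within W-distance 4ε of x and y respectively. For such points d_Y(x′,y′) ≤ W(x,y)+9ε. Also p^λ dominates the Dirichlet kernel of (Y,m), which does not depend on λ, so (N) applies.

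The two bounds give accuracy c√ε, with τ independent of λ.

**Step 6: proof of (R3).** By (7) and interior Hölder estimates, the kernels p^λ are precompact for locally uniform convergence on (0,∞)×(int Y)². As in Proposition 4, (R2) identifies every limit as p.

Next, start ξ from x ∈ Y with V(x) > −h, where h ≤ h₀. Since L_λV ≤ C and ∂_nV > 0, we have V(ξ_t) ≤ Ct+𝖬′_t. Here 𝖬′ is a martingale with d⟨𝖬′⟩ ≥ dt before T_h. Hence ℙ_x(T_h > h) ≤ C√h. By (4), W(x,ξ_{T_h}) → 0 in probability as h → 0, uniformly in x and λ.

Combine this with Step 3(a). Given β > 0, there is h > 0 such that, for all large λ and all x ∈ Z,

$$\mathbb P_x\big(T_h\le\beta,\ W(\xi_{T_h},rx)\le\beta\big)\ge1-\beta .$$

For β < t/4, apply the strong Markov property at time T_h∧β in each variable of p^λ_t(x,y). By (7), the exceptional events contribute O(β). On the remaining event both points lie in {V ≤ −h}, where p^λ → p uniformly. Uniform continuity and positivity of p give (R3). ∎

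## 5. Proof of Theorem A

### The induction

We construct models (X_k,m_k), with kernels p^k and forms 𝓔_k, and maps r_k: X_{k+1} → X_k. Each model is a sufficiently late member of a refinement of its predecessor. Put

$$a_k=\sup_xW(x,r_kx),\qquad b_k=\sum_{l\ge k}a_l,\qquad \varepsilon_j=\operatorname{def}(X_{3j}),\qquad I_j=[2^{-j},2^j].$$

Start with any model having ε₀ ≤ 1/60. Given the model with index k = 3j, choose θ ∈ (0,ε_j] with the following property: for t ∈ I_j, the value log p^k_t(x,y) changes by at most 2^{−j} when x and y each move by at most 5θ in W. Then perform three steps, all with ε = 6ε_j.

1. Choose a larger dimension N′ with θ_{N′} ≤ θ. Use Proposition 4 to obtain a strictly convex X_{k+1} ⊂ A_{N′} with a_k ≤ θ and def(X_{k+1}) < 2ε_j. Let κ be given by Lemma 2 for X_{k+1}.
2. By Lemma 1, choose N″ > N′ such that Z = Z_{N″} contains X_{k+1} in its interior and ε_{j+1} := def(Z) ≤ min(ε_j/2, κ/100). Use Proposition 4 to obtain a body X_{k+2} ⊂ int Z with a_{k+1} ≤ ε_{j+1} and def(X_{k+2}) < 2ε_j.
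3. Use Proposition 5 to obtain a model on X_{k+3} = Z.

By (3), a_{k+2} ≤ 2ε_j. Hence b_{3j} ≤ 8ε_j.

At every step we impose three further requirements on the member chosen.

*Kernels.* The refinement from which X_{k+1} is chosen has an accuracy δ_{k+1} and a threshold τ_{k+1}, where δ_k → 0. Both are known before the member is chosen. We may assume τ₀ = 1 and τ_{k+1} ≤ τ_k/2. Using (R3), we require

$$|\log p_t^{k+1}(x,y)-\log p^k_t(r_kx,r_ky)|\le2^{-k}\qquad(\tau_{k+1}\le t\le1/\tau_{k+1}). \tag{10}$$

*Measures.* With the C^∞ topology, 𝒮 is a Polish space. Using (R1), we require that m_k and m_{k+1} be within 2^{−k} in a complete metric for weak convergence on 𝒮. Thus m_k converges weakly on 𝒮 to a probability measure m.

*Forms.* Fix a sequence (u_i) that is dense among cylinder functions for the norm ‖u‖_∞+‖Γ(u)^{1/2}‖_∞. Once model k ≥ 1 is chosen, pick for each i ≤ k a number α = α_{ik} and a cylinder function v = v_{ik} such that, for l = k,

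$$\alpha\int u_i^2\,dm_l-\alpha^2J^l_\alpha(u_i)>\mathcal E_k(u_i)-1/k, \tag{11}$$

$$\int(2u_iv-v^2-\Gamma(v))\,dm_l>J^l_1(u_i)-1/k. \tag{12}$$

The first choice is possible because the left side of (11) increases to 𝓔_k(u_i) as α → ∞. The second is possible by Lemma 3. We require (11) and (12) to hold for all l > k as well. At each step these are finitely many strict inequalities, so (R1) and (R2) allow this.

### The limit kernel is continuous

Let k = 3j, and let x, x′ ∈ X_{k+3} satisfy W(x,x′) ≤ 20ε_{j+1}. By (3), their images under r_{k+1}r_{k+2} both lie within W(x,X_{k+1})+43ε_{j+1} of x. By Lemma 2 these images are within 3θ of each other. Their images in X_k are therefore within 5θ. The choice of θ and (10) give

$$|\log p_t^{3j+3}(x,y)-\log p_t^{3j+3}(x',y')|\le5\cdot2^{-j} \tag{13}$$

whenever t ∈ I_j and W(x,x′), W(y,y′) ≤ 20ε_{j+1}.

Given μ, ν ∈ 𝒫, take x_l, y_l ∈ X_l converging to μ and ν. Mapping these points down to X_{3j+3} moves them by at most 8ε_{j+1}. By (10) and (13), log p^l_t(x_l,y_l) is a Cauchy sequence, locally uniformly in t. Its limit, which we call log p_t(μ,ν), does not depend on the approximating points.

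The same comparison shows that, for t ∈ I_j, this limit changes by at most 6·2^{−j} when μ and ν move by at most ε_{j+1}. Thus p is jointly continuous and strictly positive. By compactness, sup_{X_l×X_l}|p^l_t − p_t| → 0.

Symmetry, the semigroup law and the identity ∫p_t(μ,·)dm = 1 therefore pass to the limit.

### Varadhan's formula and the process

Let τ_{k+1} ≤ t ≤ τ_k with k ≥ 1. Map x_l and y_l down to X_k, use (10) and the accuracy of model k, and let l → ∞. This gives

$$\sup_{\mu,\nu}|4t\log p_t(\mu,\nu)+W(\mu,\nu)^2|\le\delta_k+8\cdot2^{-k}+4Db_k ,$$

which proves assertion 3. In particular, for each r > 0 and all small t,

$$\sup_\mu\int_{\{W(\mu,\cdot)>r\}}p_t(\mu,\cdot)\,dm\le e^{-r^2/5t}. \tag{14}$$

It follows that m has full support and that p defines a strongly continuous Markov semigroup on C(𝒫). By the Dynkin–Kinney criterion, its Feller process has continuous paths.

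### Identification of the form

Let 𝓔 be the Dirichlet form of this symmetric semigroup, and let G_α be its resolvent. By dominated convergence in (2), J^l_α(f) → ⟨f,G_αf⟩_m.

Let u be a cylinder function. For fixed N and large k,

$$\int\Gamma_N(u)\,dm_k\le\mathcal E_k(u)\le\int\Gamma(u)\,dm_k .$$

Since m_k → m weakly on 𝒮, and Γ_N(u) increases to Γ(u) there, we get 𝓔_k(u) → ∫Γ(u)dm.

Letting l → ∞ and then α → ∞ in α∫u²dm_l − α²J^l_α(u) ≤ 𝓔_l(u) gives 𝓔(u) ≤ ∫Γ(u)dm. Letting l → ∞ in (11) gives 𝓔(u_i) ≥ 𝓔_k(u_i) − 1/k for all k ≥ i. So 𝓔(u) = ∫Γ(u)dm for every u_i, and by density for every cylinder function. This proves closability.

Letting l → ∞ in (12) now gives

$$\mathcal E(G_1u_i-v_{ik})+\|G_1u_i-v_{ik}\|_2^2\le1/k .$$

The functions G₁u_i are dense in the domain of 𝓔, so cylinder functions form a core. Hence 𝓔 is exactly the closure in assertion 1, and it is regular. It is strongly local because the process is a conservative diffusion. Its square field is Γ, by the Leibniz rule on the core.

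Finally, by Lemma 1 every probability measure on 𝒫 is a weak limit of admissible initial measures m₀. By (R1) we can keep m as close to m₀ as we wish. This proves the density statement. ∎

## 6. Proof of Corollary B

**1.** Continuity of p gives the strong Feller property, and m(𝒮) = 1 gives μ_t ∈ 𝒮 almost surely. Since min p₁ > 0, Doeblin's argument gives uniform exponential ergodicity and a spectral gap. A bounded heat kernel gives a defective log-Sobolev inequality, which the spectral gap makes tight [BGL, Chapter 5].

**2.** We use a theorem of Fornasier, Savaré and Sodini [FSS]. For any finite measure on the Wasserstein space over a complete Riemannian manifold or a separable Hilbert space, cylinder functions are dense in energy in the metric Sobolev space. So a closable form ∫Γ dm has the Cheeger energy as its closure, and bounded 1-Lipschitz functions lie in its domain with Γ ≤ 1.

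Conversely, let Γ(u) ≤ 1. Suppose that u ≤ a on A and u ≥ b > a on B, where A and B have positive measure. Comparing (DG) with Theorem A(3) gives b−a ≤ sup_{A×B}W. Apply this with rational a and b, taking for A and B the intersections of {u ≤ a} and {u ≥ b} with balls of a countable base. It follows that u is 1-Lipschitz outside a null set.

**3.** By Theorem A(3) and full support, the marginals at times 0 = s₀ < … < s_k satisfy a large deviation principle with rate

$$\sum_i \frac{W(\gamma_{s_{i-1}},\gamma_{s_i})^2}{4(s_i-s_{i-1})}.$$

The strong Markov property and (14) give ℙ_μ(sup_{s≤t}W(μ,μ_s) > 2r) ≤ 2e^{−r²/5t} for small t, uniformly in μ. Since 𝒫 is compact, this implies exponential tightness in path space.

The Dawson–Gärtner theorem and the inverse contraction principle [DZ] now give the path principle. Its rate is the supremum of the above sums over partitions, which is the stated action. ∎

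**Remark.** On a closed manifold the error in Varadhan's formula is O(t log(1/t)). On 𝒫 the error δ(t) in Theorem A(3) must be at least a constant times t^{2/(d+2)}.

Indeed, put r² = δ(t)+4t. At least half the mass of p_t(μ,·)m lies in the ball B(μ,r), so m(B(μ,r)) ≥ e^{−r²/4t}. On the other hand, 𝒫 contains exp(C⁻¹r^{−d}) disjoint balls of radius r. As centres one can take uniform measures on subsets of a Cr-separated net of M that differ pairwise in a fixed proportion of points. Hence r^{d+2} ≥ t/C.

## 7. Proof of Theorem C

Identify (H,μ₀), as a measure space, with [0,1] and Lebesgue measure. Give the constant function level 0. For k ≥ 1, give level k to the 2^{k−1} Haar functions supported on dyadic intervals of length 2^{1−k}. Let (f_j)_{j≥1} be an orthonormal basis of H.

Let G be the centred Gaussian measure with independent coordinates in the basis h⊗f_j, where h runs over the Haar system and

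$$\operatorname{Var}\langle\phi,h\otimes f_j\rangle=8^{-\max(\operatorname{level}(h),\,j)} .$$

These variances are positive and summable.

Let π permute the dyadic intervals of length 2^{−l} by translations. Composition with π permutes the Haar functions within each level above l, and it acts orthogonally on the span of the levels up to l. For j ≥ l the variance is constant on that span. So φ ↦ φ∘π changes only a finite-dimensional factor of G. It therefore preserves the null sets of G.

Let u be bounded and in the domain of the form, with Γ(u) ≤ 1. By the chain rule of [RWW, Section 3], u∘Ψ is a Gaussian Sobolev function whose L²(μ₀;H)-gradient has norm at most 1. Its conditional expectations on finitely many coordinates are 1-Lipschitz and converge almost everywhere. Hence u∘Ψ has a 1-Lipschitz version ũ.

Since Ψ(φ∘π) = Ψ(φ), we have ũ(φ∘π) = ũ(φ) almost everywhere, and so everywhere by continuity. For dyadic step functions φ and ψ, Birkhoff's theorem gives W(Ψφ,Ψψ) = min_π‖φ − ψ∘π‖. By density,

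$$|\tilde u(\phi)-\tilde u(\psi)|\le W(\Psi\phi,\Psi\psi)\qquad\text{for all }\phi,\psi .$$

Thus u has a version that is 1-Lipschitz for W.

The form is local and conservative [RWW]. For such forms, the theorem of Hino and Ramírez [HR] says that the limit in Theorem C equals −𝖽(A,B)², where

$$\mathsf d(A,B)=\sup\{\operatorname{ess\,inf}_Bu-\operatorname{ess\,sup}_Au:\ u\text{ bounded and in the domain},\ \Gamma(u)\le1\}.$$

Since N_G has full support and A and B are open, the Lipschitz property just proved gives 𝖽(A,B) ≤ W(A,B). The function u = W(·,A)∧W(A,B) is admissible by [FSS], and it gives the reverse inequality. ∎
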